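\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par\smallskip\textit{Remark.}\ \ignorespaces}{\par\smallskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hloc}{H_{\rm loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimax Batch Regret of Arbitrary Classes\\ via Strong Data Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batch regret is the excess logarithmic loss, on a test sequence, of a predictor that has seen $n$ independent training sequences from the same unknown source. It coincides with the Kullback--Leibler risk of density estimation. Its minimax order is known for particular classes of sources, and under assumptions such as comparability of Kullback--Leibler and squared Hellinger divergences. In this work we characterize it for arbitrary classes. Whenever doubling the batch size reduces the minimax regret by a bounded factor, this regret equals, up to constants, the largest mutual information between the parameter and a single sequence over priors whose strong data processing coefficient is at most $1/(n+1)$. Without the doubling condition, the same quantity determines the required batch size up to a logarithmic factor, which we show to be unavoidable. We deduce that Le Cam's equation for local Kullback--Leibler entropy gives matching upper and lower bounds, with no assumption of convexity or of bounded likelihood ratios. We then prove that every class has batch regret $O(v/n)$, where $v$ is its Vapnik--Chervonenkis dimension with respect to linear tests. In particular, every model whose probabilities are polynomials of degree $\Delta$ in $d$ parameters has regret $O(d\log(2\Delta)/n)$, which is optimal. Finally, for hidden Markov sources with $s\geq3$ states, $k$ symbols and sufficiently large length $\ell$, we show that the minimax batch regret has order $s(s+k)(\log\ell)/n$ at every batch size.
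\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{language} model is trained on many documents and is then scored, under logarithmic loss, on a document that it has not seen. Bondaschi and Gastpar \cite{bg26} formalize this situation through \emph{batch regret}. An unknown source $p_\theta$ from a known class generates $n$ training sequences and one test sequence, independently. The predictor pays the difference between its own expected loss on the test sequence and that of $p_\theta$. The smallest worst-case payment, $R_n$, measures how well the class can be learned from $n$ examples.

Sharp asymptotics of $R_n$ are given in \cite{bg26} for binary memoryless sources and for binary Markov sources with positive transitions. In both cases each free parameter costs about $1/(2n)$. The analysis rests on explicit counts, which are not available for models with hidden variables. Such models are typically non-convex and non-identifiable, and their likelihood ratios are unbounded. For a general class, the conditional regret-capacity theorem expresses $R_n$ as a maximal conditional mutual information. That expression still involves all $n+1$ sequences, and it does not say which property of the class makes the regret small.

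The subject of this paper is to identify that property. For a prior $W$ on the parameter, let $I(W)$ be the mutual information between the parameter and one sequence, and let $\eta(W)$ be the strong data processing coefficient of this pair. We show that $R_n$ is governed by
\begin{equation}
\sup\Big\{I(W):\ \eta(W)\leq\frac1{n+1}\Big\}.
\label{eq:intro}
\end{equation}
Only one sequence appears in \eqref{eq:intro}, and the batch size enters through the constraint alone. A prior that satisfies the constraint holds information that a batch much smaller than $n$ cannot reveal. Our main result says that such priors are the only obstacle to prediction.

\subsection{Main contributions}
In Section~\ref{sec:single} we prove the characterization. For every class, Theorem~\ref{thm:main} decides up to a constant factor whether a given doubling rate is achievable, even when the rate depends on the source. Theorem~\ref{thm:size} treats arbitrary rates at the price of a logarithmic factor, and Proposition~\ref{prop:gap} shows that this price is necessary. In Section~\ref{sec:entropy} we give the characterization a geometric form: Theorem~\ref{thm:entropy} shows that the regret is determined by local covering numbers in Kullback--Leibler (KL) divergence, although this divergence has no triangle inequality. In Section~\ref{sec:vc} we bound these covering numbers by a Vapnik--Chervonenkis (VC) dimension $v$, and obtain $R_n\leq Cv/(n+1)$ for every class (Theorem~\ref{thm:vc}). In Section~\ref{sec:poly} we deduce an optimal parameter-counting bound for all polynomial models, and we determine the batch regret of hidden Markov sources with no mixing or positivity assumption. All bounds are non-asymptotic, and their constants do not depend on the class or on the alphabet.

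\subsection{Related work}
Conditional regret-capacity theorems are proved in \cite{komaki,fogel,bg26}; for the unconditional theorem in full generality, see \cite{haussler}. The sharp constant for memoryless sources is due to Braess and Sauer \cite{braess}.

Le Cam \cite{lecam} and Birg\'e \cite{birge} bounded Hellinger risk by local metric entropy. Their estimators are built from tests and use the triangle inequality. The standard general bound for KL risk, due to Yang and Barron \cite{yb} (see also \cite{catoni,ho}), divides a cumulative regret by $n+1$. It involves global entropy, and loses a factor $\log n$ even for Bernoulli sources. Local entropy is known to give the KL rate when KL and squared Hellinger divergences are comparable over the class. Jia, Polyanskiy and Wu \cite{jpw} establish this comparison for Gaussian mixtures, and point out that the entropic bounds do not match in general. Convex classes of bounded densities are treated in \cite{sn}. The closest work is that of Compton, Lugosi, Mourtada, Qian and Zhivotovskiy \cite{compton}. They localize the Yang--Barron bound for convex classes that admit small ratio covers, and obtain the rate $M/n$ for mixtures of $M$ arbitrary densities. Theorem~\ref{thm:vc} contains this in-expectation rate and requires no convexity. We do not address their high-probability bounds. Other VC dimensions are known to control total variation risk \cite{yatracos} and, with logarithmic factors, Hellinger risk \cite{bb,cl}.

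Strong data processing coefficients go back to \cite{ag}, and are used for converses in distributed estimation, e.g., in \cite{xr}. Our decomposition of a prior is a solution of the information bottleneck problem \cite{tishby}, and we obtain it by the convex-envelope method of \cite{ww,agkn}. Rate-distortion bounds on the cumulative regret under a fixed prior appear in \cite{jeon}. Euclidean covering numbers of polynomial images are studied in \cite{zk}. Next-symbol prediction from a single trajectory is studied in \cite{hjw23} for Markov chains and in \cite{hjw24} for hidden Markov models. Our lower bound for hidden Markov sources adapts the lazy-state construction of these two papers.

\section{Background}
\label{sec:background}
Logarithms are natural unless a base is shown. The letters $c,C$ denote positive universal constants whose values may change. We write $a\asymp_K b$ if $a/b$ is bounded above and below by positive constants depending only on $K$.

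\subsection{Batch regret}
Let $\mathsf Y$ be a measurable space with a countably generated $\sigma$-algebra. Let $\mathcal P=\{p_\theta:\theta\in\Theta\}$ be any nonempty class of densities with respect to a $\sigma$-finite measure $\mu$, which we may take to be a probability measure. In the setting of \cite{bg26}, $\mathsf Y=\mathcal X^\ell$ is the set of sequences of length $\ell$ over a finite alphabet. Given $\theta$, the training batch $X^n=(X_1,\dots,X_n)$ and the test sequence $Y$ are i.i.d.\ with density $p_\theta$. A predictor is a jointly measurable conditional density $\hat p(y\mid x^n)$, and
\begin{equation}
R_n(\hat p,\theta)\triangleq\E_\theta D\big(p_\theta\,\|\,\hat p(\cdot\mid X^n)\big),
\qquad
R_n\triangleq\inf_{\hat p}\sup_{\theta\in\Theta}R_n(\hat p,\theta).
\end{equation}
The sequence $R_n$ is nonincreasing, and $R_0$ is the capacity of the channel from $\theta$ to $Y$.

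\subsection{Priors and conditional capacity}
Unless stated otherwise, priors have finite support. For a prior $W$, let
\begin{equation}
I(W)\triangleq I(\theta;Y),\qquad r_n(W)\triangleq I(\theta;Y\mid X^n),\qquad\theta\sim W.
\end{equation}
Conditional independence gives $r_{n+1}(W)\leq I(\theta,X_{n+1};Y\mid X^n)=r_n(W)$. By the chain rule, therefore,
\begin{equation}
(n+1)\,r_n(W)\leq I(\theta;X^{n+1})\leq(n+1)\,I(W).
\label{eq:chain}
\end{equation}
We need the conditional regret-capacity theorem for general alphabets and source-dependent targets. This extension is standard in method, and we prove it in Appendix~\ref{app:minimax}.

\begin{lemma}
\label{lem:minimax}
Let $f:\Theta\to[0,\infty)$. There is a predictor with $R_n(\hat p,\theta)\leq f(\theta)$ for all $\theta$ if and only if $r_n(W)\leq\E_Wf$ for all priors $W$. In particular, $R_n=\sup_Wr_n(W)$, and a minimax predictor exists.
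\end{lemma}

\subsection{Strong data processing}
The strong data processing coefficient of a prior $W$ is
\begin{equation}
\eta(W)\triangleq\sup\frac{I(U;Y)}{I(U;\theta)}\in[0,1],
\end{equation}
where the supremum is over finite-valued $U$ such that $U-\theta-Y$ is a Markov chain and $I(U;\theta)>0$. We set $\eta(W)=0$ for a point mass. By quantization, the inequality $I(U;Y)\leq\eta(W)I(U;\theta)$ extends to every $U$ with $U-\theta-Y$.

\section{A single-letter characterization of batch regret}
\label{sec:single}

\begin{definition}[Contraction-constrained capacity]
For $\lambda\geq1$, let
\begin{equation}
\Gamma(\lambda)\triangleq\sup\{I(W):\eta(W)\leq1/\lambda\}.
\end{equation}
\end{definition}

The function $\Gamma$ is nonincreasing, and $\Gamma(1)=R_0$. For $K\geq1$, we call a function $\rho:[1,\infty)\to(0,\infty)$ \emph{$K$-doubling} if it is nonincreasing and $\rho(t)\leq K\rho(2t)$ for all $t$. This covers all polynomial rates, with or without logarithmic factors. Likewise, we call the sequence $(R_n)$ $K$-doubling if $0<R_0<\infty$ and $R_n\leq KR_{2n+1}$ for all $n\geq0$. Set
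\begin{equation}
b\triangleq\lceil\log_2(4K)\rceil,\qquad C_K\triangleq2K^b.
\end{equation}
The following is our main result.

\begin{theorem}[Achievable rates]
\label{thm:main}
For each $\theta\in\Theta$, let $\rho_\theta$ be a $K$-doubling function. Let $A\in[0,\infty]$ be the smallest constant such that, for every $n\geq0$, some predictor satisfies $R_n(\hat p,\theta)\leq A\rho_\theta(n+1)$ for all $\theta$. Let
\begin{equation}
S\triangleq\sup\Big\{\frac{I(W)}{\E_W\rho_\theta(\lambda)}:\ \lambda\geq1,\ \eta(W)\leq\frac1\lambda\Big\}.
\end{equation}
Then
\begin{equation}
\frac{S}{2K}\leq A\leq C_KS.
\end{equation}
\end{theorem}

When $\rho_\theta=\rho$ does not depend on $\theta$, we have $A=\sup_nR_n/\rho(n+1)$ and $S=\sup_\lambda\Gamma(\lambda)/\rho(\lambda)$. Thus $R_n$ and $\Gamma(n+1)$ have the same doubling upper bounds, for every class. Letting the rate depend on $\theta$ also characterizes the guarantees available to adaptive predictors.

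The proof uses three lemmas. The first is the converse.

\begin{lemma}
\label{lem:converse}
For every prior, $r_n(W)\geq(1-n\eta(W))I(W)$. In particular, $R_n\geq\Gamma(\lambda)/2$ whenever $n\leq\lambda/2$.
\end{lemma}
\begin{IEEEproof}
Since $X^n-\theta-Y$, we have $I(W)=I(X^n;Y)+r_n(W)$. Taking $U=X^n$ and using \eqref{eq:chain} gives $I(X^n;Y)\leq\eta(W)I(X^n;\theta)\leq n\eta(W)I(W)$.
\end{IEEEproof}

The second lemma splits an arbitrary prior into priors with small coefficient. The information needed to name the component is at most $\lambda$ times the information that this name gives about $Y$.

\begin{lemma}
\label{lem:split}
For every prior $W$ and every $\lambda\geq1$, there is a finite-valued $U$ with $U-\theta-Y$ such that $I(U;\theta)\leq\lambda I(U;Y)$ and $\eta(W(\cdot\mid U=u))\leq1/\lambda$ for every value $u$.
\end{lemma}
\begin{IEEEproof}
On the simplex of priors on the support of $W$, let $G(V)=\lambda I(V)-H(V)$, where $H$ is Shannon entropy. This function is continuous: $I(V)=H(V)-H(\theta\mid Y)$, and the last term is continuous by dominated convergence. Hence the convex hull of the graph of $G$ is compact. Among all finite decompositions $W=\sum_ua_uV_u$ with positive weights, there is therefore one that minimizes $\sum_ua_uG(V_u)$.

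If $U$ is the label of any decomposition of any prior $W$, then $I(\theta;Y\mid U)=I(W)-I(U;Y)$, so
\begin{equation}
\sum_ua_uG(V_u)-G(W)=I(U;\theta)-\lambda I(U;Y).
\label{eq:envelope}
\end{equation}
For the minimizer, the left-hand side is nonpositive, by comparison with the trivial decomposition. If one of its components had $\eta(V_u)>1/\lambda$, then \eqref{eq:envelope} applied to $V_u$ would show that splitting $V_u$ further decreases the sum. This contradicts minimality.
\end{IEEEproof}

The third lemma shows that each additional block of about $2\lambda$ training sequences halves the excess of the regret over $\Gamma(\lambda)$.

\begin{lemma}
\label{lem:recursion}
Let $\lambda\geq1$, and let $f:\Theta\to[0,\infty)$ satisfy $I(V)\leq\E_Vf$ for all priors $V$ with $\eta(V)\leq1/\lambda$. Let $m,k\geq0$ be integers with $a\triangleq\lambda/(k+1)\leq1$. Then, for every prior $W$,
\begin{equation}
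r_{m+k}(W)\leq a\,r_m(W)+(1-a)\E_Wf.
\label{eq:recursion}
\end{equation}
In particular, if $R_m$ and $\Gamma(\lambda)$ are finite,
\begin{equation}
R_{m+k}\leq aR_m+(1-a)\Gamma(\lambda).
\label{eq:recursion2}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $U$ from Lemma~\ref{lem:split}, independent of all sequences given $\theta$. Applying \eqref{eq:chain} to $W$ and then to each component,
\begin{align}
(k+1)r_k(W)&\leq I(\theta;X^{k+1})\leq I(\theta;U)+I(\theta;X^{k+1}\mid U)\notag\\
&\leq\lambda\big(I(W)-I(\theta;Y\mid U)\big)+(k+1)I(\theta;Y\mid U).
\end{align}
The hypothesis on $f$ gives $I(\theta;Y\mid U)\leq\E_Wf$. Hence $r_k(W)\leq aI(W)+(1-a)\E_Wf$ for every prior. Apply this inequality to the posterior $W(\cdot\mid X^m)$ and average over $X^m$. The three quantities in it average to $r_{m+k}(W)$, $r_m(W)$ and $\E_Wf$, which proves \eqref{eq:recursion}. Taking $f\equiv\Gamma(\lambda)$ and using Lemma~\ref{lem:minimax} gives \eqref{eq:recursion2}.
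\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minimax}, $A=\sup_{n,W}r_n(W)/\E_W\rho_\theta(n+1)$. If $\eta(W)\leq1/\lambda$ and $n=\lfloor\lambda/2\rfloor$, then $2n+2\geq\lambda$, and Lemma~\ref{lem:converse} gives
\begin{equation}
\tfrac12I(W)\leq r_n(W)\leq A\,\E_W\rho_\theta(n+1)\leq AK\,\E_W\rho_\theta(\lambda).
\end{equation}
Hence $S\leq2KA$.

For the other direction, assume $S<\infty$. We show by induction on $n$ that $r_n(W)\leq2K^bS\,\E_W\rho_\theta(n+1)$. If $n+1\leq2^b$, then
\begin{equation}
r_n(W)\leq I(W)\leq S\,\E_W\rho_\theta(1)\leq K^bS\,\E_W\rho_\theta(n+1).
\end{equation}
Otherwise, apply Lemma~\ref{lem:recursion} with $\lambda=(n+1)/2^b$, $m=\lfloor n/2\rfloor$, $k=n-m$ and $f(\theta)=S\rho_\theta(\lambda)$. Both $m+1$ and $k+1$ are at least $(n+1)/2$. Therefore $a\leq1/(2K)$ and $\rho_\theta(m+1)\leq K\rho_\theta(n+1)$. Also, $\rho_\theta(\lambda)\leq K^b\rho_\theta(n+1)$. The induction hypothesis for $m$ gives
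\begin{equation}
r_n(W)\leq\Big(\frac1{2K}\cdot2K^bS\cdot K+K^bS\Big)\E_W\rho_\theta(n+1)=2K^bS\,\E_W\rho_\theta(n+1),
\end{equation}
as required.
\end{IEEEproof}

\begin{corollary}[Order of the minimax batch regret]
\label{cor:order}
If either $\Gamma$ or $(R_n)$ is $K$-doubling, then, for all $n\geq0$,
\begin{equation}
\frac1{2K}\Gamma(n+1)\leq R_n\leq C_K\Gamma(n+1).
\label{eq:order}
\end{equation}
Furthermore, every class satisfies, with the convention $0/0=0$,
\begin{equation}
\frac14\sup_W\frac{I(W)}{\eta(W)}\leq\sup_{n\geq0}\,(n+1)R_n\leq16\sup_W\frac{I(W)}{\eta(W)}.
\label{eq:parametric}
\end{equation}
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{thm:main} with $\rho(t)=1/t$ and $K=2$ gives \eqref{eq:parametric}. If $\Gamma$ is $K$-doubling, the upper bound in \eqref{eq:order} is Theorem~\ref{thm:main} with $\rho=\Gamma$, and the lower bound follows from $R_n\geq\Gamma(2n+2)/2$.

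If $(R_n)$ is $K$-doubling, then $\Gamma(n+1)\leq2R_{\lfloor(n+1)/2\rfloor}\leq2KR_n$. For the upper bound, use \eqref{eq:recursion2} with $\lambda=n+1$ and $k=m+1=2^{b-1}(n+1)$. Then $a\leq1/(2K)$, so $R_{2m+1}\leq\frac12R_{2m+1}+\Gamma(n+1)$. Finally, $R_n\leq K^bR_{2m+1}$ because $2m+2=2^b(n+1)$.
\end{IEEEproof}

By \eqref{eq:parametric}, the ratio $\sup_WI(W)/\eta(W)$ plays the role of the number of parameters for an arbitrary class. We now drop the doubling condition. Let
\begin{equation}
n^\star(\eps)\triangleq\inf\{n:R_n\leq\eps\},\qquad\Lambda(\eps)\triangleq\sup\{\lambda\geq1:\Gamma(\lambda)>\eps\},
\end{equation}
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{theorem}[Required batch size]
\label{thm:size}
Whenever $0<\eps<R_0<\infty$,
\begin{equation}
\frac12\Lambda(2\eps)\leq n^\star(\eps)\leq2\Lambda(\eps/2)\Big\lceil\log_2\frac{2R_0}\eps\Big\rceil.
\end{equation}
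\end{theorem}
\begin{IEEEproof}
If $\Gamma(\lambda)>2\eps$ and $n\leq\lambda/2$, then $R_n>\eps$ by Lemma~\ref{lem:converse}. This is the lower bound. For the upper bound, assume that $\Lambda(\eps/2)$ is finite, and let $k=\lfloor2\Lambda(\eps/2)\rfloor$ and $\lambda=(k+1)/2$. Then $\Gamma(\lambda)\leq\eps/2$, and \eqref{eq:recursion2} gives $R_{m+k}-\eps/2\leq\frac12(R_m-\eps/2)$. Hence $R_{jk}\leq\eps/2+2^{-j}R_0$ for every $j$.
\end{IEEEproof}

Two classes with the same function $\Gamma$ can lie at opposite ends of this range. Thus no bound in terms of $\Gamma$ alone can close the gap.

\begin{proposition}
\label{prop:gap}
Fix an integer $t\geq2$. For every sufficiently large prime $M$, there are two classes that both have $\Gamma(\lambda)=\mathbf1\{\lambda\leq t\}\log M$, such that $n^\star(1)\geq(t-1)\log R_0$ for the first and $n^\star(1)\leq t$ for the second.
\end{proposition}
\begin{IEEEproof}
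Let $\Theta$ be the set of the $M^t$ polynomials of degree less than $t$ over $\mathbb F_M$. In the first class, $Y=\theta$ with probability $1/t$, and $Y$ is an erasure otherwise. Then $I(U;Y)=I(U;\theta)/t$ for every $U$, which gives the stated $\Gamma$. Also $r_n(W)=(1-1/t)^nH(W)/t$, so $R_n=(1-1/t)^nR_0\geq e^{-n/(t-1)}R_0$.

In the second class, $Y=(Z,\theta(Z))$ with $Z$ uniform on $\mathbb F_M$, so $I(W)\leq\log M$. The values at any $t$ distinct points determine $\theta$. Averaging over sets of $t$ points gives $I(W)\geq H(W)/t$, and so $\eta(W)\geq1/t$ unless $W$ is a point mass. Under the uniform prior these $t$ values are independent, so $\sum_{i=1}^tI(U;\theta(z_i))\leq I(U;\theta)$. This prior thus has $\eta=1/t$ and $I=\log M$, which gives the stated $\Gamma$. Finally, $t$ training samples determine $\theta$ unless two evaluation points coincide. Hence $R_t\leq(t^2/M)\log M\leq1$ for large $M$.
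\end{IEEEproof}

\section{Batch regret and local entropy}
\label{sec:entropy}
We next express the characterization through covering numbers. For a density $q$, let $B(q,\eps)=\{p\in\mathcal P:D(p\|q)\leq\eps\}$. For $B\subseteq\mathcal P$, let $N(B,\delta)$ be the smallest positive number of sets $B(q_i,\delta)$ that cover $B$. The centers $q$ and $q_i$ need not belong to $\mathcal P$.

\begin{definition}[Local KL entropy and critical radius]
For $\eps>0$ and $\lambda\geq1$, let
\begin{align}
\Hloc(\eps)&\triangleq1+\sup_q\log N\big(B(q,\eps),\eps/4\big),\\
\eps^\star(\lambda)&\triangleq\sup\{\eps>0:20\Hloc(\eps)\geq\lambda\eps\}.
\end{align}
\end{definition}

Up to the normalizing constant $20$, the radius $\eps^\star(n)$ solves Le Cam's equation $\Hloc(\eps)=n\eps$. It is always at least $20/n$.

\begin{theorem}[Le Cam's equation for batch regret]
\label{thm:entropy}
There is a universal constant $C$ such that, for every class and every $\lambda\geq1$,
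\begin{equation}
\Gamma(\lambda)\leq\eps^\star(\lambda)\leq C\Big(R_{\lfloor\lambda/C\rfloor}+\frac1\lambda\Big).
\label{eq:sandwich}
\end{equation}
Consequently, for every $K$-doubling $\rho$ with $\rho(t)\geq1/t$, the ratio $R_n/\rho(n+1)$ is bounded if and only if $\eps^\star(\lambda)/\rho(\lambda)$ is bounded. If either $\eps^\star$ or $(R_n)$ is $K$-doubling, then
\begin{equation}
R_n+\frac1{n+1}\asymp_K\eps^\star(n+1),\qquad n\geq0.
\label{eq:lecam}
\end{equation}
\end{theorem}

The second inequality in \eqref{eq:sandwich} is the harder one. In a metric space, one would pass from a large covering number to a large packing and apply Fano's inequality. That step is not available for KL divergence. We instead construct a cover from a good predictor.

\begin{lemma}
\label{lem:cover}
There is a universal constant $C_0$ such that $R_n\leq\eps/100$ implies $\Hloc(\eps)\leq C_0(1+n\eps)$.
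\end{lemma}

The proof of the lemma is in Appendix~\ref{app:cover}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:entropy}]
Let $W$ be a prior with $I\triangleq I(W)>\eps^\star(\lambda)$. We show that $\eta(W)>1/\lambda$. Put $t=\lambda/20$. Then $\Hloc(u)<tu$ for all $u\geq I$, and in particular $tI>1$. Let $q=\E_Wp_\theta$, and let $J$ be the smallest integer $j\geq0$ with $D(p_\theta\|q)\leq2^jI$. Since $2^JI\leq I+2D(p_\theta\|q)$ and $\E_WD(p_\theta\|q)=I$, we have $\E2^J\leq3$. Comparing the law of $J$ with the distribution $2^{-j-1}$ gives $H(J)\leq\E\log2^{J+1}\leq\log6$.

For each $j$, fix a minimal cover of $B(q,2^jI)$ at radius $2^jI/4$. Let $U$ consist of $J$ and the index of the first center $q_U$ of the $J$th cover that covers $p_\theta$. Then
\begin{align}
I(\theta;Y\mid U)&\leq\E D(p_\theta\|q_U)\leq\tfrac14I\,\E2^J\leq\tfrac34I,\\
I(U;\theta)=H(U)&\leq\log6+\E\Hloc(2^JI)\leq\log6+3tI<5tI.
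\end{align}
Thus $I(U;Y)\geq I/4$ and $\eta(W)>1/(20t)=1/\lambda$. This proves $\Gamma(\lambda)\leq\eps^\star(\lambda)$.

Next, let $C=\max\{100,40C_0\}$ and $n=\lfloor\lambda/C\rfloor$. Suppose that $20\Hloc(\eps)\geq\lambda\eps$ and $\eps\geq100R_n$. Lemma~\ref{lem:cover} gives $\lambda\eps\leq20C_0+\lambda\eps/2$, so $\eps\leq C/\lambda$. This completes the proof of \eqref{eq:sandwich}.

The equivalence follows from \eqref{eq:sandwich} and Theorem~\ref{thm:main}, since a doubling function changes by a bounded factor when its argument is multiplied by $C$. If $\eps^\star$ is $K$-doubling, \eqref{eq:lecam} follows from Theorem~\ref{thm:main} with $\rho=\eps^\star$ and from \eqref{eq:sandwich} at $\lambda=C(n+1)$. If $(R_n)$ is $K$-doubling, it follows from \eqref{eq:order} and from \eqref{eq:sandwich} at $\lambda=n+1$.
\end{IEEEproof}

\begin{remark}
The corresponding converse is false for Hellinger loss. The class of point masses on $M$ symbols has local Hellinger entropy $\log M$ at constant scale, so its Hellinger critical radius stays constant until $n$ is of order $\log M$. Yet one sample identifies the source. In contrast, a KL ball of radius $\eps$ contains at most $e^\eps$ point masses, so $\eps^\star(\lambda)\leq40/\lambda$ for $\lambda\geq40$, whatever the value of $M$.
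\end{remark}

\section{A dimension bound for batch regret}
\label{sec:vc}
We now bound the local entropy by a combinatorial quantity whose definition involves no divergence and no likelihood ratio.

\begin{definition}[VC dimension with respect to linear tests]
Let $v(\mathcal P)$ be the supremum of the integers $v$ for which there are bounded measurable functions $g_1,\dots,g_v$ on $\mathsf Y$ such that the vector
\begin{equation}
\big(\mathbf1\{\E_\theta g_i(Y)>0\}\big)_{i=1}^v
\end{equation}
takes all $2^v$ values as $\theta$ ranges over $\Theta$.
\end{definition}

\begin{theorem}[Dimension bound]
\label{thm:vc}
There is a universal constant $C$ such that every class satisfies $\Hloc(\eps)\leq C(1+v(\mathcal P))$ for all $\eps>0$, and
\begin{equation}
R_n\leq C\,\frac{v(\mathcal P)}{n+1},\qquad n\geq0.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:vc}. It replaces KL divergence by a functional of the difference of two densities, which can be detected by random linear tests.

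A class of $M$ densities has $v\leq\log_2M$, and a class contained in a linear space of dimension $M$ has $v\leq M$. Up to constants, Theorem~\ref{thm:vc} therefore contains both the rate $(\log M)/n$ for finite classes \cite{yb,catoni} and the rate $M/n$ for mixtures \cite{compton}. Moreover, $v$ cannot increase when the sequences are passed through a fixed channel, since a linear test of the output is a linear test of the input. The bound thus persists when the data are corrupted by noise or when some coordinates are hidden.

\section{Polynomial and hidden Markov sources}
\label{sec:poly}
We call $\mathcal P$ a \emph{polynomial class} with $d\geq1$ parameters and degree $\Delta\geq1$ if $\Theta$ is any subset of $\mathbb R^d$ and
\begin{equation}
p_\theta=\frac{G_\theta}{\int G_\theta\,d\mu},\qquad G_\theta=\sum_{|\nu|\leq\Delta}\theta^\nu f_\nu,
\end{equation}
where $\nu$ ranges over multi-indices, $f_\nu\in L^1(\mu)$, and $G_\theta$ is nonnegative with positive integral for every $\theta\in\Theta$.

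\begin{theorem}[Parameter counting]
\label{thm:poly}
Every polynomial class with $d$ parameters and degree $\Delta$ satisfies
\begin{equation}
R_n\leq C\,\frac{d\log(2\Delta)}{n+1},\qquad n\geq0.
\end{equation}
Conversely, for all $d$, $\Delta$ and $n\geq d-1$, there is such a class on $d\Delta+1$ symbols with $R_n\geq d\log\Delta/(e(n+1))$.
\end{theorem}
\begin{IEEEproof}
The sign of $\E_\theta g(Y)$ is that of $\int gG_\theta\,d\mu$, a polynomial of degree at most $\Delta$. By Warren's theorem \cite{warren}, in the form given in \cite{gj}, any $v\geq d$ real polynomials of degree at most $\Delta$ in $d$ variables have at most $(8e\Delta v/d)^d$ sign vectors. Hence, if $v\geq4d$ tests take all $2^v$ values, then $x=v/d$ satisfies $2^x\leq8e\Delta x\leq8e\Delta\,2^{x/2}$. It follows that $v(\mathcal P)\leq2d\log_2(8e\Delta)$, and Theorem~\ref{thm:vc} applies.

For the converse, let $\Theta=\{1,\dots,\Delta\}^d$. Let $p_\theta$ put mass $1/(n+1)$ on each pair $(i,\theta_i)$, $1\leq i\leq d$, and the remaining mass on an extra symbol. This class is polynomial by Lagrange interpolation. Under the uniform prior, $\theta_i$ remains uniform if the index $i$ does not occur in the training batch. Therefore
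\begin{equation}
r_n(W)=\frac d{n+1}\Big(\frac n{n+1}\Big)^n\log\Delta\geq\frac{d\log\Delta}{e(n+1)}.
\end{equation}
\end{IEEEproof}

For example, the $k\times k$ joint distributions of rank at most $r\leq k$ form a polynomial class with $d=2kr$ and $\Delta=2$. This class contains all distributions on $kr$ symbols, and hence the example above with $\Delta=2$ and $d=\lfloor(kr-1)/2\rfloor$. Its minimax regret is therefore of order exactly $kr/n$ for $n\geq kr\geq3$. As a second example, a Boltzmann machine with $\{0,1\}$-valued visible and hidden units and $d$ weights and biases is polynomial of degree at most $d$ in their exponentials. Its regret is $O(d\log(2d)/n)$, however large the weights are.

We finally return to sequences of length $\ell$. Let $\mathcal H(s,k,\ell)$ be the class of laws of the first $\ell$ outputs of a hidden Markov source with $s$ hidden states and $k$ output symbols. The initial law, the transition matrix and the emission matrix are all unknown and unrestricted.

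\begin{theorem}[Minimax hidden Markov batch regret]
\label{thm:hmm}
There are universal constants $c,C$ such that, for $s\geq3$, $k\geq2$, $\ell\geq Cs^2(s+k)^2$ and every $n\geq0$, the class $\mathcal H(s,k,\ell)$ satisfies
\begin{equation}
c\,\frac{s(s+k)\log(2\ell)}{n+1}\leq R_n\leq C\,\frac{s(s+k)\log(2\ell)}{n+1}.
\end{equation}
The upper bound holds for all $s,k,\ell\geq1$.
\end{theorem}

The proof is in Appendix~\ref{app:hmm}. Each parameter costs order $(\log\ell)/n$ here, compared with $1/(2n)$ for the positive binary Markov chains of \cite{bg26}. The additional factor arises because, with probability of order $1/n$, the test sequence enters a part of the model that no training sequence has visited. The predictor must then learn that part from the test sequence alone.

\section{Conclusion}
We have shown that the doubling rates of batch regret achievable on an arbitrary class are determined by a capacity under a strong data processing constraint and, above the level $1/n$, by local KL entropy. For faster rates, the capacity determines the required batch size up to a necessary logarithmic factor. These results yield a VC bound for logarithmic loss and optimal rates for polynomial and hidden Markov sources. They concern expected regret in well-specified classes, and they do not identify sharp constants. The predictors are obtained from a minimax theorem, and we make no claim about the cost of computing them.

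\appendices

\section{Proof of Lemma~\ref{lem:minimax}}
\label{app:minimax}
Under a prior $W$, the average regret of a predictor equals $r_n(W)$ plus the conditional divergence from the posterior predictive density $p_W(y\mid x^n)$ to that predictor. This proves necessity. For sufficiency we reduce to finite subclasses, as in \cite{haussler,bg26}.

Let $\mathcal S$ be the set of nonnegative $s\in L^2(\mu^{n+1})$ with $\int s(x^n,y)^2d\mu(y)\leq1$ for almost every $x^n$. It is convex and bounded, and it is closed by Fatou's lemma. Hence it is weakly compact. For $s\in\mathcal S$, put $z=s(X^n,Y)/\sqrt{p_\theta(Y)}$, so that $\E_\theta z^2\leq1$, and define
\begin{equation}
F_\theta(s)\triangleq-2\E_\theta\log z=2\E_\theta[z-1-\log z]+2(1-\E_\theta z).
\end{equation}
This function is convex. Along a sequence in $\mathcal S$ that converges almost everywhere, the first term on the right is lower semicontinuous by Fatou's lemma, and the second converges by uniform integrability. The sets
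\begin{equation}
\mathcal S_{\theta,\delta}=\{s\in\mathcal S:F_\theta(s)\leq f(\theta)+\delta\},\qquad\theta\in\Theta,\ \delta>0,
\end{equation}
are therefore convex and norm closed, and so weakly compact.

We claim that they have the finite-intersection property. Fix $\delta>0$ and a finite set $\Theta_0\subseteq\Theta$, and let $\bar p$ be the uniform mixture over $\Theta_0$. Let $\mathcal C$ be the set of vectors in $\mathbb R^{\Theta_0}$ that dominate $(F_\theta(s))_{\theta\in\Theta_0}$ for some $s\in\mathcal S$. It is convex and upward closed, and the choice $s^2=\bar p$ shows that it is nonempty. If $f+\delta\notin\mathcal C$, a separating hyperplane gives a prior $W$ on $\Theta_0$ with $\E_Wu_\theta\geq\E_Wf+\delta$ for all $u\in\mathcal C$. However, the choice $s^2=(1-\gamma)p_W(y\mid x^n)+\gamma\bar p(y)$ gives an element of $\mathcal C$ whose $W$-average is at most $r_n(W)-\log(1-\gamma)$. For small $\gamma>0$, this contradicts $r_n(W)\leq\E_Wf$.

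By compactness, some $s$ belongs to every $\mathcal S_{\theta,\delta}$. After a modification on a null set, $\hat p=s^2+1-\int s^2d\mu(y)$ is a predictor, and $R_n(\hat p,\theta)\leq F_\theta(s)\leq f(\theta)$ for all $\theta$.

\section{Proof of Lemma~\ref{lem:cover}}
\label{app:cover}
Fix a density $q$ for which $B=B(q,\eps)$ is nonempty, and put $\delta=\eps/50$. We first find a random center that covers each $p\in B$ with probability at least $e^{-2n\eps}/4$. We then clip all densities, which turns the divergence into an inner product of bounded vectors. A uniform law of large numbers then shows that a few independent centers cover all of $B$ at once.

We write $h(p,q)^2=\int(\sqrt p-\sqrt q)^2d\mu$, and recall that $h$ is a metric, that $h^2$ is convex, and that $h(p,q)^2\leq D(p\|q)$. Let
\begin{equation}
\phi(x,y)\triangleq x\log\frac xy-x+y=\int_y^x\frac{x-t}t\,dt\geq0.
\label{eq:phi}
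\end{equation}
We extend the divergence to nonnegative integrable functions by $D(f\|g)=\int\phi(f,g)\,d\mu$. Since $\log Z\leq Z-1$, normalizing $g$ to have integral one does not increase $D(p\|g)$ when $p$ is a density. We also use the identity
\begin{equation}
\phi(x,z)=\phi(x,y)+\phi(y,z)+(x-y)\log\frac yz.
\label{eq:three}
\end{equation}

\subsection{A random center}
Let $\hat p$ be a minimax predictor, so that its regret is at most $\delta/2$. For $p\in B$, let
\begin{equation}
A_p=\{x^n:D(p\,\|\,\hat p(\cdot\mid x^n))\leq\delta\}.
\end{equation}
Markov's inequality gives $p^{\otimes n}(A_p)\geq1/2$. By data processing, $n\eps\geq\frac12\log(1/q^{\otimes n}(A_p))-\log2$, that is,
\begin{equation}
q^{\otimes n}(A_p)\geq\alpha\triangleq\tfrac14e^{-2n\eps}.
\end{equation}
Draw $X^n\sim q^{\otimes n}$. Let $Q=\hat p(\cdot\mid X^n)$ if this density is within Hellinger distance $2\sqrt\eps$ of $q$, and let $Q=q$ otherwise. On $A_p$ the first case occurs, by the triangle inequality, so $D(p\|Q)\leq\delta$ there.

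Let $m=\E Q$ be the mean density, and let $Q_p=\E[Q\mid A_p]$. Convexity gives $h(m,q)\leq2\sqrt\eps$ and $D(p\|Q_p)\leq\delta$. Thus, for every $p\in B$,
\begin{equation}
h(Q,m)^2\leq16\eps,\qquad h(p,m)^2\leq9\eps,\qquad Q_p\leq m/\alpha,\qquad D(p\|Q_p)\leq\delta.
\label{eq:facts}
\end{equation}
In particular, $p$ vanishes almost everywhere on $\{m=0\}$, and we restrict all integrals to $\{m>0\}$.

\subsection{Clipping}
Let $T_0\geq4$ be a universal constant such that $36(1+2\log T)/T\leq1/50$ for all $T\geq T_0$, and set $T=\max\{T_0,(e/\alpha)^2\}$. For a density $f$, let $\tilde f$ be its pointwise projection onto $[m/T,Tm]$. The integral formula in \eqref{eq:phi} shows that projecting both arguments onto the same interval does not increase $\phi$. Hence
\begin{equation}
D(\tilde p\|\tilde Q)\leq\delta\quad\text{on }A_p.
\label{eq:clip1}
\end{equation}
In the other direction, we claim that for every $p\in B$ and every value of $Q$,
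\begin{equation}
D(p\|\tilde Q)\leq D(\tilde p\|\tilde Q)+5\delta.
\label{eq:clip2}
\end{equation}
By \eqref{eq:three}, we have $\phi(p,\tilde Q)\leq\phi(\tilde p,\tilde Q)+e_p$, where $e_p=\phi(p,\tilde p)+2|p-\tilde p|\log T$. The error $e_p$ vanishes except on two sets.

On $\{p>Tm\}$, we have $e_p\leq p\log(Tp/m)\leq2p\log(p/m)$. On the same set, \eqref{eq:facts} and $T\geq(e/\alpha)^2$ give
\begin{equation}
\phi(p,Q_p)\geq p\log\frac{p}{eQ_p}\geq p\log\frac{\alpha p}{em}\geq\frac12\,p\log\frac pm.
\end{equation}
The integral of $e_p$ over this set is therefore at most $4D(p\|Q_p)\leq4\delta$.

On $\{p<m/T\}$, we have $e_p\leq m(1+2\log T)/T$ and $m\leq4(\sqrt m-\sqrt p)^2$. The integral of $e_p$ over this set is at most $36\eps(1+2\log T)/T\leq\delta$. This proves \eqref{eq:clip2}.

\subsection{A finite cover}
Let $u_p=\tilde p/m-1$ and $w_Q=\log(\tilde Q/m)$. By \eqref{eq:three},
\begin{equation}
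D(\tilde p\|\tilde Q)=D(\tilde p\|m)+D(m\|\tilde Q)-\langle u_p,w_Q\rangle_{L^2(m)}.
\end{equation}
For $z\in[1/T,T]$, both $|z-1|$ and $|\log z|$ are at most $2\sqrt T\,|\sqrt z-1|$. Also, $\phi(z,1)+\phi(1,z)=(z-1)\log z$. Clipping does not increase the Hellinger distance to $m$. Hence, by \eqref{eq:facts}, each of $\|u_p\|^2$, $\|w_Q\|^2$, $D(\tilde p\|m)$ and $D(m\|\tilde Q)$ is at most $V\triangleq64T\eps$. In the separable Hilbert space $\mathbb R^2\oplus L^2(m)$, the vectors
\begin{equation}
\mathbf a(p)=\Big(\frac{D(\tilde p\|m)}{\sqrt V},\sqrt V,-u_p\Big),\qquad
\mathbf b(Q)=\Big(\sqrt V,\frac{D(m\|\tilde Q)}{\sqrt V},w_Q\Big)
\end{equation}
thus have squared norm at most $3V$, and $D(\tilde p\|\tilde Q)=\langle\mathbf a(p),\mathbf b(Q)\rangle$.

Let $g$ equal $1$ on $(-\infty,\delta]$, equal $0$ on $[2\delta,\infty)$, and be linear in between. Let $Q_1,\dots,Q_M$ be independent copies of $Q$, and let $\sigma_i$ be independent uniform signs. Symmetrization and the contraction inequality for the $(1/\delta)$-Lipschitz function $g$ \cite[Ch.~26]{ssbd} give
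\begin{align}
\E\sup_{p\in B}\Big\{\E g\big(D(\tilde p\|\tilde Q)\big)-\frac1M\sum_{i=1}^Mg\big(D(\tilde p\|\tilde Q_i)\big)\Big\}
&\leq\frac2{\delta M}\,\E\sup_{p\in B}\Big\langle\mathbf a(p),\sum_{i=1}^M\sigma_i\mathbf b(Q_i)\Big\rangle\notag\\
&\leq\frac{6V}{\delta\sqrt M}=\frac{19200\,T}{\sqrt M}.
\end{align}
The suprema are measurable, since they may be taken over a countable dense subset of $\mathbf a(B)$. Choose $M=\lfloor(19200\,T/\alpha)^2\rfloor+1$, so that the bound is less than $\alpha$. By \eqref{eq:clip1}, $\E g(D(\tilde p\|\tilde Q))\geq\alpha$ for every $p\in B$. For some realization of the $Q_i$, the empirical average is therefore positive for all $p\in B$ simultaneously.

For this realization, every $p\in B$ has an index $i$ with $D(\tilde p\|\tilde Q_i)<2\delta$. By \eqref{eq:clip2}, $D(p\|\tilde Q_i)\leq7\delta<\eps/4$. Normalizing the $\tilde Q_i$ gives $N(B,\eps/4)\leq M$. Since $\log M\leq C+12n\eps$ and $q$ was arbitrary, the lemma follows.

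\section{Proof of Theorem~\ref{thm:vc}}
\label{app:vc}
Let $v=v(\mathcal P)$. If $v=0$, the class consists of one distribution and both claims are trivial. Assume $1\leq v<\infty$. It suffices to prove the entropy bound. Indeed, \eqref{eq:sandwich} then gives $\Gamma(\lambda)\leq Cv/\lambda$, and Theorem~\ref{thm:main} with $\rho(t)=1/t$ gives the regret bound.

The argument combines two classical ideas. One is the representation of Orlicz functionals by infinitely divisible random linear forms \cite{bdc}, which for stable laws is familiar from sketching \cite{indyk}. The other is Dudley's method of bounding a packing through random tests \cite{dudley}.

\subsection{Reduction to a packing problem}
Fix $q$ and $\eps$. Define
\begin{equation}
\psi(t)=|t|\log(1+|t|),\qquad\Phi(u)=\int\psi(u)\,q\,d\mu.
\end{equation}
The function $\psi$ is even and convex. It satisfies $\psi(at)\leq a\psi(t)$ for $0\leq a\leq1$, and $\psi(at)\leq a^2\psi(t)$ for $a\geq1$. Consequently, $\psi(x+y)\leq2\psi(x)+2\psi(y)$. With $\phi$ as in \eqref{eq:phi}, we also have
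\begin{equation}
\tfrac12\psi(t)\leq\phi(1+t,1)\leq2\psi(t),\qquad t\geq-1.
\label{eq:psi}
\end{equation}
For $t\geq0$, this follows from $\phi(1+t,1)=\int_0^t\log(1+x)\,dx$, whose integrand is concave and increasing. For $-1\leq t\leq0$, both $\psi(t)$ and $\phi(1+t,1)$ lie between $t^2/2$ and $t^2$.

For $p\in B(q,\eps)$, put $u_p=p/q-1$ on $\{q>0\}$. By \eqref{eq:psi}, $\Phi(u_p)\leq2\eps$. Let $x,x'\geq0$, $0<\gamma<1$ and $y=(1-\gamma)x'+\gamma$. Since $y\geq\gamma$ and $x-y=(x-x')+\gamma(x'-1)$,
\begin{equation}
\phi(x,y)\leq2y\,\psi\Big(\frac{x-y}y\Big)\leq2\gamma\,\psi\Big(\frac{x-y}\gamma\Big)\leq\frac4\gamma\psi(x-x')+4\gamma\psi(x'-1).
\end{equation}
Take $\gamma=1/64$, $x=p/q$ and $x'=p'/q$, and integrate against $q$. For $p,p'\in B(q,\eps)$, we get
\begin{equation}
D\big(p\,\|\,(1-\gamma)p'+\gamma q\big)\leq256\,\Phi(u_p-u_{p'})+\eps/8.
\label{eq:tocover}
\end{equation}

Set $\beta=2^{-11}$. Let $p_1,\dots,p_M\in B(q,\eps)$, with $M\geq2$ and $u_i=u_{p_i}$, satisfy
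\begin{equation}
\Phi(u_i-u_j)>\beta\eps,\qquad i\neq j.
\label{eq:packing}
\end{equation}
We will show that $\log M\leq C(1+v)$. This is enough, because by \eqref{eq:tocover} a maximal family satisfying \eqref{eq:packing} yields a cover of $B(q,\eps)$ of the same size at radius $\eps/4$.

\subsection{A random linear test}
For $0\leq s_0<1$, let
\begin{equation}
\Psi_{s_0}(t)=\int_{s_0}^1(1-\cos ts)\,\frac{\log(1/s)}{s^2}\,ds.
\end{equation}
The function $\Psi_0$ is even, continuous, and positive away from zero. As $t\to0$, we have $\Psi_0(t)\sim t^2/2$. As $t\to\infty$, the substitution $x=ts$ gives
\begin{equation}
\Psi_0(t)=t\int_0^t\frac{1-\cos x}{x^2}(\log t-\log x)\,dx\sim\frac\pi2\,t\log t.
\end{equation}
Hence $c_1\psi\leq\Psi_0\leq c_2\psi$ for universal constants $0<c_1\leq c_2$. By \eqref{eq:packing} and monotone convergence, we can fix $s_0>0$ such that $\int\Psi_{s_0}(u_i-u_j)\,q\,d\mu\geq c_1\beta\eps$ for all $i\neq j$.

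Let $\tau=2/(c_1\beta\eps)$. Let $(s_l,y_l)_l$ be a Poisson process on $[s_0,1]\times\mathsf Y$ with the finite intensity $\tau s^{-2}\log(1/s)\,q(y)\,ds\,d\mu(y)$, and let $\sigma_l$ be independent uniform signs. The random linear form $Z(u)=\sum_l\sigma_ls_lu(y_l)$ is compound Poisson, so
\begin{equation}
\E\cos Z(u)=\exp\Big(-\tau\int\Psi_{s_0}(u)\,q\,d\mu\Big).
\label{eq:cf}
\end{equation}
Write $Z_i=Z(u_i)$. For $i\neq j$, \eqref{eq:cf} gives $\E\cos(Z_i-Z_j)\leq e^{-2}$. The cosine is at least $\cos1$ on $[-1,1]$ and at least $-1$ elsewhere, so
\begin{equation}
\Prob(|Z_i-Z_j|>1)\geq\frac{\cos1-e^{-2}}{1+\cos1}>\frac14.
\end{equation}
For $|t|\leq1$, \eqref{eq:cf} also gives $1-\E\cos(tZ_i)\leq\tau c_2|t|\Phi(u_i)\leq c_3|t|$, where $c_3=4c_2/(c_1\beta)$. Let $L=32c_3$. The truncation inequality for characteristic functions yields
\begin{equation}
\Prob(|Z_i|>L)\leq\frac L2\int_{-2/L}^{2/L}\big(1-\E\cos(tZ_i)\big)dt\leq\frac{2c_3}L=\frac1{16}.
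\end{equation}
With probability at least $1/8$, therefore, $Z_i$ and $Z_j$ both lie in $[-L,L]$ and differ by more than one. Let $\xi$ be independent and uniform on $[-L,L]$. Then
\begin{equation}
\Prob\big(\mathbf1\{Z_i>\xi\}\neq\mathbf1\{Z_j>\xi\}\big)\geq\kappa\triangleq\frac1{16L},\qquad i\neq j,
\label{eq:separate}
\end{equation}
and $\kappa$ is a universal constant.

We check that this test is of the kind allowed in the definition of $v$. Since $\int p_i\,d\mu=1$,
\begin{equation}
Z_i-\xi=\sum_l\frac{\sigma_ls_l}{q(y_l)}\,p_i(y_l)-\Big(\xi+\sum_l\sigma_ls_l\Big)\int p_i\,d\mu.
\end{equation}
The linear relations among $p_1,\dots,p_M$ in $L^1(\mu)$ form a finite-dimensional space. Almost surely, all of them hold at every point $y_l$. Thus $p_i\mapsto Z_i-\xi$ defines a linear functional on the span of the $p_i$. By the Hahn--Banach theorem, there is a bounded $g$ with $Z_i-\xi=\int gp_i\,d\mu$ for all $i$.

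\subsection{Counting the outcomes}
Draw $r=\lceil2(\log M)/\kappa\rceil$ independent tests. By \eqref{eq:separate}, the probability that some pair is separated by none of them is at most $\binom M2e^{-\kappa r}<1$. Hence there are $r$ linear tests on which $p_1,\dots,p_M$ give $M$ distinct binary vectors. These vectors shatter no set of $v+1$ coordinates. By the Sauer--Shelah lemma \cite[Ch.~6]{ssbd}, for every $x\in(0,1]$,
\begin{equation}
M\leq\sum_{j=0}^v\binom rj\leq x^{-v}(1+x)^r.
\end{equation}
Taking $x=\kappa/4$ gives $\log M\leq v\log(4/\kappa)+\frac12\log M+\kappa/4$. Therefore $\log M\leq2v\log(4/\kappa)+1$, which completes the proof.

\section{Proof of Theorem~\ref{thm:hmm}}
\label{app:hmm}
Summing over hidden paths shows that the probability of an output sequence is a polynomial of degree $2\ell$ in the $s+s^2+sk$ initial, transition and emission probabilities. The upper bound follows from Theorem~\ref{thm:poly}.

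For the lower bound, let $\mathsf C$ be the capacity of $\mathcal H(s-2,k,\ell-1)$. Add two states to each source in that class. The first is absorbing and emits $0$. The second emits $1$ and then moves to the original states according to their initial law. Start in the second state with probability $1/(n+1)$, and in the first otherwise. The first output reveals this choice, which is independent of the parameter. The event that the test sequence is the only one to start with $1$ has probability $n^n/(n+1)^{n+1}\geq1/(e(n+1))$. On this event the training batch carries no information about the parameter. Conditioning on the first outputs and using Lemma~\ref{lem:minimax}, we obtain
\begin{equation}
R_n\geq\frac{\mathsf C}{e(n+1)}.
\label{eq:embed}
\end{equation}

To bound $\mathsf C$, we use the classical estimate for $L$ i.i.d.\ samples from a distribution $\pi$ drawn uniformly from the simplex on $m\geq2$ symbols:
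\begin{equation}
I(\pi;\text{samples})\geq\frac{m-1}2\log\frac L{18(m-1)}.
\label{eq:multinomial}
\end{equation}
Indeed, the first $m-1$ coordinates of $\pi$ have differential entropy $-\log(m-1)!\geq-(m-1)\log(m-1)$. The empirical frequencies have total mean squared error at most $1/L$. By the Gaussian maximum-entropy bound, the conditional differential entropy is then at most $\frac{m-1}2\log\frac{18}{(m-1)L}$. The mutual information under any prior, finitely supported or not, is a lower bound on $\mathsf C$.

First, let the $s-2$ states form a deterministic cycle with a fixed starting state, and draw their emission laws independently and uniformly. Each state emits at least $L=\lfloor(\ell-1)/s\rfloor$ symbols. The assumption on $\ell$ gives $L/(18k)\geq\sqrt\ell$. Summing \eqref{eq:multinomial} over the states,
\begin{equation}
\mathsf C\geq\frac{(s-2)(k-1)}4\log\ell\geq\frac{sk}{24}\log\ell.
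\label{eq:emission}
\end{equation}
This suffices when $s<6$, since then $s^2\leq3sk$.

For $s\geq6$, let $j\geq1$ be the largest integer with $4\cdot2^j-4\leq s-2$, and let $m=4^j$, so that $s^2/64\leq m\leq s^2$. We generate i.i.d.\ blocks of $2j$ bits with an arbitrary law $\pi$, using as states two copies of the set of nonempty binary words of length at most $j$. A state in the first copy records the current prefix of the first half of the block, and emits its last bit. It is extended by one bit at a time according to the conditional probabilities of $\pi$. From a word of length $j$, the chain draws the entire second half from its conditional law, and moves to that word in the second copy. A state in the second copy emits its first bit and moves to the word with that bit deleted. After the last bit, the chain starts a new block.

This source has $4\cdot2^j-4$ states and emits $L=\lfloor(\ell-1)/(2j)\rfloor$ complete blocks. Since $jm\leq s^3$ and $\ell\geq Cs^4$, we have $L/(18m)\geq\ell^{1/4}$ if $C$ is large enough. Hence \eqref{eq:multinomial} gives
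\begin{equation}
\mathsf C\geq\frac{m-1}8\log\ell\geq c\,s^2\log\ell.
\end{equation}
Together with \eqref{eq:embed} and \eqref{eq:emission}, this proves the lower bound.

\end{document}
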